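# Spaces of nilpotent orbits via finiteness of Hodge classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Nakayama and Usui proved that the toroidal partial compactifications of neat quotients of a mixed period domain are Hausdorff log manifolds and are fine moduli spaces of log mixed Hodge structures. We give a short proof, for arbitrary weak fans. It rests on one finiteness statement for integral Hodge classes, and uses neither reduction theory nor the SL(2)-orbit theorem in several variables.

**Contents**

§1. Nilpotent orbits

§2. Moduli spaces of log mixed Hodge structures

§3. Hodge classes along tame sequences

§4. Proofs of the main results

§5. Example and complement

## Introduction

Let $D$ be a classifying space of graded-polarized mixed Hodge structures. Kato, Nakayama and Usui [KNU13] enlarge a quotient $\Gamma\backslash D$ to a space $\Gamma\backslash D_\Sigma$ by adding the nilpotent orbits whose cones belong to a weak fan $\Sigma$. Their main theorem says that this space is Hausdorff and that, for neat $\Gamma$, it is a log manifold representing the functor of log mixed Hodge structures ([KNU13] 2.5.1–2.5.6 and 2.6.6; Theorems 2.2.1 and 2.2.2 below). The case of pure Hodge structures and fans is due to Kato and Usui [KU09]. We reprove the whole statement by a shorter route.

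The original proof passes through the maps
$$D_\Sigma\leftarrow D^\sharp_\Sigma\leftarrow D^\sharp_{\Sigma,\mathrm{val}}\rightarrow D_{\mathrm{SL}(2)}.$$
It needs the space $D_{\mathrm{SL}(2)}$ and the properness of the action of $\Gamma$ on it [KNU11], which goes back to reduction theory. It needs the continuity of the last map, which comes from the SL(2)-orbit theorem in several variables [CKS86], [KNU08]. It then needs properness theorems for two more group actions. The generalization [KNU21] is built on the same spaces, and recent applications such as [De26] and [LS26] quote the theorem. We know of no other proof.

Our proof uses none of these steps. Suppose that elements $\gamma_n\in\Gamma$ carry points approaching one nilpotent orbit to points approaching another. Then the $\gamma_n$ are integral Hodge classes of constant self-intersection in a Hom of two degenerating mixed Hodge structures. Theorem 3.1.4 says that such classes are constant along a subsequence, and are killed by the direction of degeneration up to a bounded correction. For the $\gamma_n$, this means that the two cones have a common interior point, which is the hypothesis in the definition of a weak fan. The Hausdorff property, the stabilizers, the charts and the torsor property all follow.

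Theorem 3.1.4 is proved by induction on the number of variables. We rescale by a common splitting of the weight filtrations and find one integral monodromy logarithm which kills the classes. We then move backwards in that direction until a variable becomes zero. The only deep input is the limit mixed Hodge structure of a nilpotent orbit in *one* variable (1.2.2), which Schmid obtained from his one-variable SL(2)-orbit theorem.

Several ingredients have predecessors.

- Theorem 3.1.4 is modelled on the theorem of Cattani, Deligne and Kaplan for pure variations ([CDK95] 2.5, 2.16), revisited in [Scn14] and extended to mixed variations in [BP13], [BPS10]. Those proofs use the SL(2)-orbit theorem in several variables, and our sequences need not lie on a variation.
- From [CDK95] we take the use of sequences, the study of the rescaled limit class (see also [Scn14]), the idea of decreasing the largest variables (2.18 there), and the coordinates on $\check D$ (2.7 there).
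- The limit in §3.2 is a weak form of the SL(2)-orbit theorem. Obtaining such estimates from a common splitting is in the spirit of Kashiwara [K85].
- Schnell [Scn12] used boundedness of integral classes to show that Néron models are Hausdorff.
- Slices, and estimates drawn from the strong topology, occur in [KU09] 7.3.5 and 3.1.6. For rays, [De26] uses Schubert cells as slices.

What we believe to be new is the reduction of the main theorem to Theorem 3.1.4, the short proof of the latter, and the argument for weak fans in 4.4.4.

In §1 we fix notation and state the Hodge theory that we quote. In §2 we state the main results. The estimates are in §3, and the main results are deduced in §4. References to [KNU13] follow the numbering of the arXiv version of November 2010.

## §1. Nilpotent orbits

### §1.1. Definitions

**1.1.1.** Fix $\Lambda=(H_0,W,(\langle\,,\rangle_w)_w,(h^{p,q}))$. Here $H_0$ is a lattice, $W$ is a rational increasing filtration on $V=H_{0,\mathbf R}$, $\langle\,,\rangle_w$ is a nondegenerate rational $(-1)^w$-symmetric form on $\mathrm{gr}^W_w$, and the $h^{p,q}$ are Hodge numbers. Let $G$ be the group preserving $W$ and these forms, and $\mathfrak g$ its Lie algebra.

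Let $\check D$ be the $G_{\mathbf C}$-homogeneous manifold of filtrations $F$ of $V_{\mathbf C}$ which have the given Hodge numbers on $\mathrm{gr}^W$ and satisfy $\langle F^p,F^q\rangle_w=0$ for $p+q>w$. Let $D^\flat$ be the open subset where $(W,F)$ is a mixed Hodge structure (MHS). Let $D\subset D^\flat$ be the subset where the forms are polarizations. The Hodge–Riemann Hermitian forms are nondegenerate on $D^\flat$, so *$D$ is open and closed in $D^\flat$*.

We call $N$ *horizontal at $F$* if $NF^p\subset F^{p-1}$ for all $p$.

**1.1.2.** Let $N$ be nilpotent and preserve a finite filtration $W'$. The relative monodromy filtration $M=M(N,W')$ is defined by $NM_k\subset M_{k-2}$ and
$$N^p:\mathrm{gr}^M_{w+p}\mathrm{gr}^{W'}_w\simeq \mathrm{gr}^M_{w-p}\mathrm{gr}^{W'}_w\qquad(p\ge0).$$
It is unique if it exists, and is compatible with tensor products and duals ([D80] 1.6).

By uniqueness, $M$ is rational if $N$ and $W'$ are, and it is preserved by every automorphism of $(V,W')$ which rescales $N$. Applying this to $1+\varepsilon X$, we see that it is preserved by every endomorphism $X$ of $(V,W')$ commuting with $N$.

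**1.1.3.** A *cone* is a sharp cone $\sigma\subset\mathfrak g_{\mathbf R}$ generated by finitely many commuting nilpotent elements $N_1,\dots,N_m\in\mathfrak g_{\mathbf Q}$. Its linear spans are denoted by $\sigma_{\mathbf R}$ and $\sigma_{\mathbf C}$, and its interior is taken in $\sigma_{\mathbf R}$. Put $N(y)=\sum y_jN_j$.

The cone is *admissible* if its faces $\tau$ carry $\sigma$-stable filtrations $M(\tau)$ such that $M(\{0\})=W$, and $M(\tau')=M(N,M(\tau))$ whenever $\tau'$ is the smallest face containing $\tau$ and $N\in\sigma$.

The pair $(\sigma,F)$ *generates a nilpotent orbit* if $\sigma$ is admissible, $\sigma$ is horizontal at $F$, and $e^{iN(y)}F\in D$ when all $y_j$ are large. Then $(\sigma,\exp(\sigma_{\mathbf C})F)$ is a *nilpotent orbit* and $(\sigma,\exp(i\sigma_{\mathbf R})F)$ is a *nilpotent $i$-orbit*.

We call $F$ *deep* if all $N_j$ are horizontal at $F$ and $e^{iN(y)}F\in D$ for all $y\in\mathbf R^m_{\ge0}$. Every nilpotent orbit contains a deep filtration, and this filtration generates a nilpotent orbit with each face.

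### §1.2. Results quoted from Hodge theory

**1.2.1** (Deligne; [CKS86] 2.13, 2.20). A real MHS $(M,F)$ has a canonical bigrading $V_{\mathbf C}=\bigoplus I^{p,q}$ with $F^a=\bigoplus_{p\ge a}I^{p,q}$ and $M_a=\bigoplus_{p+q\le a}I^{p,q}$. It also has a canonical real operator $\delta$, with $\delta M_k\subset M_{k-2}$, such that $(M,e^{-i\delta}F)$ is split over $\mathbf R$. Both constructions are compatible with morphisms, tensor operations and Tate twists. These are facts of linear algebra.

**1.2.2** (Schmid, Deligne; [Scm73] 6.16, [SZ85] Appendix, [K86] 5.2.1). Let $N\in\mathfrak g_{\mathbf Q}$ be nilpotent and horizontal at $F\in\check D$. Assume that $M=M(N,W)$ exists and that $e^{iyN}F\in D$ for $y\gg0$. Then $(M,F)$ is an MHS, the $W_w$ are sub-MHS, and each $\langle\,,\rangle_w$ is a morphism to $\mathbf R(-w)$.

In this situation $\mathfrak g_{\mathbf C}$ inherits a bigrading $\bigoplus\mathfrak g^{p,q}$, and $\delta\in\mathfrak g_{\mathbf R}$. An element of $\mathfrak g_{\mathbf R}$ which is horizontal and lowers $M$ by 2 is a morphism of type $(-1,-1)$. Hence it lies in $\mathfrak g^{-1,-1}$ and commutes with $\delta$.

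## §2. Moduli spaces of log mixed Hodge structures

### §2.1. The spaces and the functor

The definitions in this subsection are those of [KU09] and [KNU13].

**2.1.1.** Let $S$ be a subset of an fs log analytic space $Y$. Its *strong topology* is the finest one for which all analytic maps to $Y$ with image in $S$ are continuous. We give $S$ the inverse images of $\mathcal O_Y$ and of the log structure $M_Y$. Spaces locally of this form make up the category $\mathcal B(\log)$.

A morphism from an object of $\mathcal B(\log)$ to $Y$ with image in $S$ factors through $S$. The strong topology of $\mathbf C^k\times S$ is the product topology, since the product with a locally compact space preserves quotient maps.

A *log manifold* is locally an open part of such an $S$, where $Y$ is log smooth and $S$ is the set of points $x$ at which finitely many given log 1-forms vanish in $\omega^1_x=\mathbf C\otimes(M_Y^{\rm gp}/\mathcal O_Y^\times)_x$.

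**2.1.2.** A *weak fan* is a nonempty set $\Sigma$ of cones, closed under taking faces, with the following property. If $\sigma,\sigma'\in\Sigma$ have a common interior point and generate nilpotent orbits with the same $F$, then $\sigma=\sigma'$. Let $D_\Sigma$ (resp. $D^\sharp_\Sigma$) be the set of nilpotent orbits (resp. $i$-orbits) with cone in $\Sigma$. We write $D_\sigma$ when $\Sigma$ is the set of faces of $\sigma$.

Let $\Gamma\subset G_{\mathbf Z}$ be a subgroup. Put $\Gamma(\sigma)^{\rm gp}=\Gamma\cap\exp\sigma_{\mathbf R}$ and $L_\sigma=\log\Gamma(\sigma)^{\rm gp}$. We always assume *strong compatibility*: $\Sigma$ is stable under $\mathrm{Ad}\,\Gamma$, and each $\sigma\in\Sigma$ is generated by $\sigma\cap L_\sigma$. Thus $L_\sigma$ is a lattice in $\sigma_{\mathbf R}$. The group $\Gamma$ is *neat* if the eigenvalues of each of its elements generate a torsion-free group.

**2.1.3.** Put $P(\sigma)=\mathrm{Hom}(\sigma\cap L_\sigma,\mathbf N)$ and $\mathrm{toric}_\sigma=(\operatorname{Spec}\mathbf C[P(\sigma)])_{\rm an}$, with monomials $q^\chi$. For $z\in\sigma_{\mathbf C}$, define the point $\mathbf e(z)$ by $\mathbf e(z)^\chi=e^{2\pi i\chi(z)}$. For a face $\tau$, define $0_\tau$ by $0_\tau^\chi=1$ if $\chi|_\tau=0$ and $0_\tau^\chi=0$ otherwise. Every $q$ has the form $\mathbf e(z)0_\tau$, for a unique face $\tau=\sigma(q)$. Define strong subspaces of $\mathrm{toric}_\sigma\times\check D$ by
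$$\tilde E_\sigma=\{(q,F)\mid \sigma(q)\text{ is horizontal at }F\},$$
$$E_\sigma=\{(\mathbf e(z)0_\tau,F)\mid(\tau,e^zF)\text{ generates a nilpotent orbit}\}.$$
Let $E^\sharp_\sigma\subset E_\sigma$ be the topological subspace where $z$ can be taken in $i\sigma_{\mathbf R}$.

Put $X=\Gamma\backslash D_\Sigma$. The orbit and the $i$-orbit generated by $(\tau,e^zF)$ give maps $\pi_\sigma:E_\sigma\to X$ and $E_\sigma^\sharp\to D_\Sigma^\sharp$. The targets carry the finest topologies making all these maps continuous. A function on an open set of $X$ belongs to $\mathcal O_X$ (resp. $M_X$) if all its pull-backs belong to $\mathcal O_{E_\sigma}$ (resp. $M_{E_\sigma}$).

The following *elementary operations* commute with the maps $\pi_\sigma$:

- the action $a\cdot(q,F)=(\mathbf e(a)q,e^{-a}F)$ of $\sigma_{\mathbf C}$;
- the inclusion $E_\tau\to E_\sigma$, for a face $\tau$;
- the isomorphism $E_\sigma\simeq E_{\mathrm{Ad}(\gamma)\sigma}$, for $\gamma\in\Gamma$.

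Every $\sigma_{\mathbf C}$-orbit contains a point $(0_\tau,F)$ with $F$ deep for $\tau$. These orbits are the fibers of $E_\sigma\to\Gamma(\sigma)^{\rm gp}\backslash D_\sigma$.

**2.1.4.** Let $T\in\mathcal B(\log)$. Consider objects $H$ consisting of:

- a local system $H_{\mathbf Z}$ on $T^{\log}$, with a weight filtration and graded forms;
- a *level structure*, that is, local identifications of these data with $(H_0,W,(\langle\,,\rangle_w))$, given globally modulo $\Gamma$;
- a filtered vector bundle $H_{\mathcal O}$ on $T$ with $\mathcal O^{\log}_T\otimes H_{\mathcal O}\simeq\mathcal O^{\log}_T\otimes H_{\mathbf Z}$, whose filtration induces on $\mathrm{gr}^W$ subbundles with the ranks and orthogonality of 1.1.1.

Let $s\in T$, let $t\in T^{\log}$ lie over $s$, and represent the level structure at $t$. The germ of $H$ at $s$ is determined by the monodromy $\pi_1(s^{\log})\to\Gamma$, which is unipotent, and by the Hodge filtration $F_t$ on $\mathcal O_t^{\log}\otimes H_0$. The logarithm of the monodromy is a map
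$$\nu:C(s)=\mathrm{Hom}((M_T/\mathcal O_T^\times)_s,\mathbf R_{\ge0})\to\mathfrak g_{\mathbf R}.$$
The $\mathbf C$-algebra homomorphisms $\mathcal O^{\log}_t\to\mathbf C$ turn $F_t$ into points of $\check D$, its *specializations*.

The object $H$ is a *log mixed Hodge structure with polarized graded quotients* when, at each $s$, the cone $C(s)$ acting through $\nu$ and the specializations satisfy the three conditions for a nilpotent orbit in 1.1.3. (The further MHS condition in [KNU13] 1.3.1 follows from 1.2.2.) It is *of type $\Phi=(\Lambda,\Sigma,\Gamma)$* if moreover, at each $s$, some $\sigma\in\Sigma$ contains $\nu(C(s))$ and generates a nilpotent orbit with the specializations. Let $\mathrm{LMH}_\Phi(T)$ be the set of isomorphism classes of objects of type $\Phi$.

**2.1.5.** We use the log form of Deligne's canonical extension ([KU09] §2.3). Suppose that the monodromy at $s$ is the one induced by a morphism $q:T\to\mathrm{toric}_\sigma$. Let $z\in\sigma_{\mathbf C}\otimes\mathcal O_t^{\log}$ be a branch of $(2\pi i)^{-1}\log q$. Then $H_{\mathcal O,s}=e^z(\mathcal O_{T,s}\otimes H_0)$. Hence
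$$F_t=e^zF$$
for a unique germ of morphism $F:T\to\check D$. The same formula defines an object $H_\sigma$ on $\mathrm{toric}_\sigma\times\check D$, and $H=(q,F)^*H_\sigma$ near $s$. The formula shows that the elementary operations preserve the classes of the $H_\sigma$.

An element $\chi\in P(\sigma)$ vanishes on $\nu(C(s))$ exactly when $q(s)^\chi\neq0$. So $\nu$ maps the interior of $C(s)$ into the interior of $\sigma(q(s))$. It follows that pull-backs of $H_\sigma$ by morphisms to $E_\sigma$ are of type $\Phi$.

### §2.2. The main results

Let $\Sigma$ be a weak fan, strongly compatible with a subgroup $\Gamma\subset G_{\mathbf Z}$, and let $\sigma\in\Sigma$.

**Theorem 2.2.1** (Kato–Nakayama–Usui).

(i) *$E_\sigma$ is open in $\tilde E_\sigma$, and both are log manifolds.*

(ii) *If $\Gamma$ is neat, $\Gamma\backslash D_\Sigma$ is a log manifold.*

(iii) *$E_\sigma\to\Gamma(\sigma)^{\rm gp}\backslash D_\sigma$ is a $\sigma_{\mathbf C}$-torsor in the category of log manifolds.*

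(iv) *If $\Gamma$ is neat, $\Gamma(\sigma)^{\rm gp}\backslash D_\sigma\to\Gamma\backslash D_\Sigma$ is a local isomorphism.*

(v) *$\Gamma\backslash D_\Sigma$ is Hausdorff.*

(vi) *If $\Gamma$ is neat, $\Gamma\backslash D^\sharp_\Sigma$ and $(\Gamma\backslash D_\Sigma)^{\log}$ are homeomorphic over $\Gamma\backslash D_\Sigma$.*

**Theorem 2.2.2** (Kato–Nakayama–Usui). *If $\Gamma$ is neat, $\Gamma\backslash D_\Sigma$ represents $\mathrm{LMH}_\Phi$ on $\mathcal B(\log)$.*

## §3. Hodge classes along tame sequences

### §3.1. Statements

**3.1.1.** Let $N_1,\dots,N_m\in\mathfrak g_{\mathbf Q}$ be commuting nilpotent operators preserving $H_0$. Assume that a deep filtration exists for them, and that the following holds.

(A) There are filtrations $M(J)$, for $J\subset\{1,\dots,m\}$, stable under all $N_j$, with $M(\emptyset)=W$ and
$$M(J')=M\Big(\sum_{j\in J'}c_jN_j,\ M(J)\Big)$$
whenever $J\subset J'$, all $c_j\ge0$, and $c_j>0$ for $j\in J'\smallsetminus J$.

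Generators of an admissible cone satisfy (A): use the smallest face containing the $N_j$ with $j\in J$. Condition (A) passes to subfamilies. Taking $J=J'$ shows that $N_j$ lowers $M(J)$ by 2 for $j\in J$.

A sequence $(y_n,g_n)$ in $\mathbf R^m_{\ge0}\times G_{\mathbf C}$ is *tame* if
$$g_n\to1,\qquad y_{n,j}^{\,e}\,[N_j,g_n]\to0\quad\text{for all } j \text{ and all } e\ge1 .$$
It is *divergent* if $y_{n,j}\to\infty$ for every $j$. Given $F\in\check D$, we put
$$F_n=e^{iN(y_n)}g_nF.$$

**Theorem 3.1.2.** *Assume that all $N_j$ are horizontal at $F$, and that for some $b\in\mathbf Q_{>0}^m$ we have $e^{iyN(b)}F\in D$ for $y\gg0$. Then, for every divergent tame sequence, $F_n\in D$ for large $n$.*

Taking $g_n=1$ gives the following.

**Corollary 3.1.3.** *Let $\tau$ be a face of a cone which has a nilpotent orbit. Assume that $\tau$ is horizontal at $F$, and that $e^{iyN}F\in D$ for $y\gg0$, for one rational interior point $N$ of $\tau$. Then $(\tau,F)$ generates a nilpotent orbit.*

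**Theorem 3.1.4.** *Let $F$ be deep and let $(y_n,g_n)$ be tame. Let $v_n\in H_0\cap W_0\cap F_n^0$, with $\langle v_n,v_n\rangle_0$ bounded. Then, along a subsequence, $v_n$ is a constant $v$, and there are $\xi_n\in\mathbf R^m_{\ge0}$ such that $N(\xi_n)v=0$ and $y_n-\xi_n$ converges.*

We pass to subsequences freely, without changing the notation.

### §3.2. Rescaling

**3.2.1.** Let $m\ge1$, let $F$ be as in 3.1.2, and let $(y_n,g_n)$ be tame and divergent. Along a subsequence, there are a partition $\{1,\dots,m\}=I_1\sqcup\dots\sqcup I_r$ and numbers $R_1\ge\dots\ge R_r\ge R_{r+1}=1$, depending on $n$, such that
$$y_{n,j}/R_k\to c_j\in\mathbf R_{>0}\quad(j\in I_k),\qquad s_k:=R_k/R_{k+1}\to\infty .$$
Put $J_k=I_1\cup\dots\cup I_k$, $M^k=M(J_k)$ and $A_k=\sum_{j\in I_k}c_jN_j$. Thus $M^0=W$ and $M^k=M(A_k,M^{k-1})$.

By 1.2.2, $(M^r,F)$ is an MHS. Write $F=e^{i\delta}\tilde F$ as in 1.2.1. The $N_j$ commute with $\delta$ and have type $(-1,-1)$ for the split MHS $(M^r,\tilde F)$.

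**Lemma 3.2.2.** *There are commuting $Y_0,\dots,Y_r\in\mathrm{End}(V)$ which preserve the bigrading of $(M^r,\tilde F)$ and satisfy:*

(1) *$(Y_k-w)M^k_w\subset M^k_{w-1}$ for all $w$, that is, $Y_k$ splits $M^k$;*

(2) *$Y_k$ preserves $W$, and $Y_k-w$ is skew for $\langle\,,\rangle_w$ on $\mathrm{gr}^W_w$;*

(3) *$[Y_k,N_j]=-2N_j$ for $j\in J_k$.*

*Proof.* For fixed $k$, these three conditions define a real affine space $\mathcal Y_k$. It is nonempty: for a deep $F'$, the pair $(M^k,F')$ is an MHS by 1.2.2, and the real part of the operator acting by $p+q$ on its $I^{p,q}$ lies in $\mathcal Y_k$.

Consider the automorphisms of $(V,W)$ which rescale each $\langle\,,\rangle_w$ and multiply the $N_j$, $j\in J_k$, by a common scalar. They preserve $M^k$ by 1.1.2, so they act on $\mathcal Y_k$ by conjugation. They include the torus $\mathbf S$ acting by $z^p\bar z^q$ on the $I^{p,q}$ of $(M^r,\tilde F)$. They also include $\exp(\mathbf RY)$ for $Y\in\mathcal Y_l$ with $l>k$.

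Choose the $Y_k$ by descending induction. The group generated by $\mathbf S$ and the $\exp(\mathbf RY_l)$, $l>k$, is diagonalizable over $\mathbf C$. So the invariant component of any point of $\mathcal Y_k$ again lies in $\mathcal Y_k$. Take it as $Y_k$. $\square$

Let $V=\bigoplus_{\ell\in\mathbf Z^r}V_\ell$ be the eigenspace decomposition for $Y_1,\dots,Y_r$, and fix a Euclidean norm making it orthogonal. Put
$$t_n=\prod_{k=1}^r s_k^{Y_k/2}.$$
This operator acts on $V_\ell$ by $s^{\ell/2}=\prod_k s_k^{\ell_k/2}$. By (2), it preserves $D$, $D^\flat$ and $\langle\,,\rangle_0$.

Let $\hat A_k$ be the component of $A_k$ of degree 0 for $Y_1,\dots,Y_{k-1}$. In particular $\hat A_1=A_1$. Put
$$\hat F_{(k)}=\exp\Big(i\sum_{l>k}\hat A_l\Big)\tilde F,\qquad \hat F=\hat F_{(0)} .$$

**Proposition 3.2.3.** *The $\hat A_k$ commute and are horizontal at $\tilde F$, and $t_nF_n\to\hat F$.*

*Proof.* For $j\in I_k$, the operator $N_j$ has degree $-2$ for $Y_k,\dots,Y_r$ and degrees $\le0$ for the other $Y_l$. Since $s_k\cdots s_r=R_k$, we get
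$$\mathrm{Ad}(t_n)\sum_{j\in I_k}y_{n,j}N_j\to\hat A_k .$$
As $t_n\tilde F=\tilde F$, this proves the first assertions.

The operator $\delta$ preserves each $M^k$ by 1.1.2, and it lowers $M^r$. Hence $\mathrm{Ad}(t_n)\delta\to0$.

It remains to prove $t_ng_nt_n^{-1}\to1$, that is, $s^{\ell/2}(g_n-1)_\ell\to0$ for each degree $\ell$. This is clear if all $\ell_k\le0$. Otherwise, let $k$ be the first index with $\ell_k>0$. Then $s^{\ell/2}\le R_k^C$ for a constant $C$.

On endomorphisms $u$ of $(V_{\mathbf C},W)$, the linear map $u\mapsto u_\ell$ vanishes whenever $u$ commutes with all $N_j$, $j\in J_k$, because such a $u$ preserves $M^k$. Therefore
$$|(g_n-1)_\ell|\le C'\sum_{j\in J_k}|[N_j,g_n]|,$$
which is $O(R_k^{-e})$ for every $e$ by tameness. $\square$

**Proposition 3.2.4.** *We have $\hat F\in D^\flat$. For $1\le k\le r$, the filtration $\hat F_{(k)}$ is stable under $Y_k$ and is a pure Hodge structure of weight $w$ on the $w$-eigenspace of $Y_k$.*

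*Proof.* Stability is clear. An extension of pure Hodge structures of weight $w$ is pure of weight $w$, so the rest can be checked on $\mathrm{gr}^W$. Identify $\mathrm{gr}^W$ with $V$ by $Y_0$. This replaces $\hat A_k$ by the component $B_k$ of $A_k$ of degree 0 for $Y_0,\dots,Y_{k-1}$.

Fix $k\geq 1$, and let $V^p$ be the $p$-eigenspace of $Y_k-Y_{k-1}$. We claim that $B_k^p:V^p\to V^{-p}$ is bijective for $p\ge0$.

Let $A$ be the component of $A_k$ of degree 0 for $Y_{k-1}$ alone. Then $A^p:V^p\to V^{-p}$ is bijective, since $M^k=M(A_k,M^{k-1})$. Let $K$ be a step of $M^i$, where $i<k$. It is stable under $A$ and all $Y_l$. For $l\ge i$, the weights of $M^l$ on $\mathrm{gr}^{M^i}_w$ are symmetric about $w$, by (A). So $Y_k$ and $Y_{k-1}$ have the same trace on $K$, that is,
$$\sum_{p>0}p\,\big(\dim (K\cap V^p)-\dim (K\cap V^{-p})\big)=0 .$$
Each term is $\le0$, by the injectivity of $A^p$. Hence each term is zero, and the inverse of $A^p:V^p\to V^{-p}$ also respects $M^0,\dots,M^{k-1}$. On maps respecting these filtrations, taking the component of degree 0 is multiplicative. The claim follows.

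We now show, by descending induction on $k$, that $\exp(i\sum_{l>k}B_l)\tilde F$ is pure of weight $w$ on each joint eigenspace of $Y_0,\dots,Y_k$ on which $Y_k=w$. This holds for $k=r$.

Assume it for $k$, and take a joint eigenspace of $Y_0,\dots,Y_{k-1}$ on which $Y_{k-1}=w$. It is a split MHS graded by $Y_k$, and $B_k$ is an endomorphism of type $(-1,-1)$. By the claim and the Lefschetz decomposition, it is a sum of terms
$$P\otimes\mathrm{Sym}^p(\mathbf R\oplus\mathbf R(-1)).$$
Here $P$ is pure of weight $w-p$, and $B_k$ acts through an isomorphism from the line $\mathbf R(-1)$ to the line $\mathbf R$. The operator $e^{iB_k}$ turns $\mathbf R\oplus\mathbf R(-1)$ into a pure Hodge structure of weight 1. So each term becomes pure of weight $w$. $\square$

**3.2.5.** *Proof of Theorem 3.1.2.* For $m=0$, use that $D$ is open. Let $m\ge1$. By 3.2.3 and 3.2.4, every divergent tame sequence has a subsequence with $F_n\in D^\flat$. Taking $g_n=1$, we find $c$ such that $e^{iN(y)}F\in D^\flat$ whenever all $y_j\ge c$. This region is connected and contains the large multiples of $b$, so its image lies in $D$.

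The limit $\hat F$ does not depend on $(g_n)$. It is therefore a limit of points of $D$, and so $\hat F\in D$ by 1.1.1. Thus every divergent tame sequence has a subsequence with $F_n\in D$, which proves the theorem. $\square$

### §3.3. Proof of Theorem 3.1.4

We keep the notation of §3.2. The *leading index* of a nonzero $u\in V$ is the lexicographically largest $\ell$ with $u_\ell\ne0$.

**Lemma 3.3.1.** (i) *If $0\neq u\in V\cap\hat F^p$, its leading index satisfies $\ell_k\ge2p$ for all $k$.*

(ii) *If $u\in V\cap\hat F^0\cap M^1_0$, then $A_1u=0$.*

*Proof.* (i) We have $\hat F_{(k-1)}=e^{i\hat A_k}\hat F_{(k)}$, where $\hat A_k$ lowers the $Y_k$-degree and $\hat F_{(k)}$ is graded by $Y_k$. So the top $Y_k$-component of a nonzero real vector of $\hat F^p_{(k-1)}$ is a nonzero real vector of $\hat F^p_{(k)}$. By 3.2.4, its degree is at least $2p$. Apply this for $k=1,\dots,r$ in turn.

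(ii) Use the bigrading of the split MHS $(M^1,\hat F_{(1)})$, for which $A_1$ has type $(-1,-1)$. The vector $a=e^{-iA_1}u$ has only types $(p,q)$ with $p\ge0$ and $p+q\le0$. So $\bar a$ has only types with $q\ge0$. But $\bar a=e^{2iA_1}a$ has only the type $(0,0)$ and types with $q<0$. Hence $\bar a$ and $a$ have type $(0,0)$. The $(-1,-1)$-component of $\bar a=e^{2iA_1}a$ now gives $A_1a=0$. $\square$

**Lemma 3.3.2.** *There is $c>0$ such that $|t_nv|\ge c\,s^{\ell/2}$ whenever $v\in H_0$ and $v_\ell\ne0$.*

*Proof.* The rational subspace $\sum_{k=1}^rM^k_{\ell_k-1}$ does not contain $v$, so the distance from $v$ to it is bounded below by a positive constant. Its orthogonal complement is the sum of the $V_{\ell'}$ with $\ell'_k\ge\ell_k$ for all $k$. On this complement, $t_n$ multiplies norms by at least $s^{\ell/2}$. $\square$

**3.3.3.** We prove Theorem 3.1.4 by induction on $m$.

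*Step 1: a bounded variable can be removed.* Suppose, say, that $y_{n,m}\to b<\infty$ along a subsequence. Drop $N_m$, replace $F$ by $e^{ibN_m}F$, and replace $g_n$ by $e^{iy_{n,m}N_m}g_ne^{-ibN_m}$. The new filtration is deep, the new sequence is tame, and $F_n$ is unchanged. So the induction hypothesis applies.

We may therefore assume that the sequence is divergent. Then $t_nF_n\to\hat F\in D$ by 3.2.3 and 3.2.5. For $m=0$, we put $t_n=1$ and $\hat F=F$.

*Step 2: the vectors $u_n=t_nv_n$ are bounded.* Otherwise a subsequence of $u_n/|u_n|$ tends to a nonzero real $u\in W_0\cap\hat F^0$ with $\langle u,u\rangle_0=0$. Its class in $\mathrm{gr}^W_0$ has type $(0,0)$, so it vanishes by positivity. But $W_{-1}\cap\hat F^0$ contains no nonzero real vector, a contradiction.

This settles the case $m=0$. From now on $m\ge1$, and we may assume $u_n\to u\in V\cap\hat F^0$.

*Step 3: $A_1u=0$.* Suppose $u\ne0$, and let $\ell$ be its leading index. All $\ell_k$ are $\ge0$ by 3.3.1 (i), and $|u_n|\ge c\,s^{\ell/2}$ for large $n$ by 3.3.2. As $u_n$ is bounded, $\ell=0$. So $u\in M^1_0$, and 3.3.1 (ii) applies.

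*Step 4: an integral direction kills $v_n$.* By Dirichlet's approximation theorem, suitable positive multiples of $(c_j)_{j\in I_1}$ are arbitrarily close to integral vectors. Since $A_1u=0$, there is a nonzero $d\in\mathbf N^m$, supported on $I_1$, such that $N=N(d)$ satisfies $|Nu|<c$. Here $c$ is the constant of 3.3.2. We claim that $Nv_n=0$ for large $n$.

Suppose that $Nv_n\ne0$ along a subsequence. We have
$$Nu_n=R_1t_nNv_n .$$
The operators $t_n$ and $e^{iN(y_n)}$, and their inverses, are bounded by a power of $R_1$. Since $Nv_n$ is integral, $|Nu_n|\ge R_1^{-C}$ for some $C$ and large $n$.

Write $v_n=e^{iN(y_n)}g_nf_n$. Then $f_n\in F^0$ is bounded by a power of $R_1$, and
$$Nv_n=e^{iN(y_n)}g_nNf_n+e^{iN(y_n)}[N,g_n]f_n .$$
The first term lies in $F_n^{-1}$. The second is $O(R_1^{-e})$ for every $e$, by tameness. Hence a subsequence of $Nu_n/|Nu_n|$ tends to a nonzero real vector of $\hat F^{-1}$.

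The leading index $\ell$ of this vector has all $\ell_k\ge-2$, by 3.3.1 (i). Applying 3.3.2 to $Nv_n$, we get
$$|Nu_n|\ge cR_1s^{\ell/2}\ge cR_1(s_1\cdots s_r)^{-1}=c .$$
This contradicts $|Nu|<c$, and proves the claim.

*Step 5: moving back.* Let $\lambda_n\ge0$ be maximal such that $y'_n=y_n-\lambda_nd$ lies in $\mathbf R^m_{\ge0}$. The sequence $(y'_n,g_n)$ is tame. Since $Nv_n=0$, we have $v_n\in e^{iN(y'_n)}g_nF^0$. Along a subsequence, a fixed coordinate of $y'_n$ is zero. By Step 1, the theorem holds for $(y'_n,g_n)$, with some $\xi'_n$. Take $\xi_n=\xi'_n+\lambda_nd$. $\square$

## §4. Proofs of the main results

### §4.1. Slices

**4.1.1.** Let $p=(\tau,Z)\in D_\Sigma$, and choose a deep $F\in Z$. Use the bigrading of $(M(\tau),F)$, and put $\mathfrak q=\bigoplus_{a<0}\mathfrak g^{a,b}$. This is a nilpotent Lie algebra complementary to $F^0\mathfrak g$. The map $g\mapsto gF$ is injective and étale on $\exp\mathfrak q$, so it is an open embedding into $\check D$.

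Since $\tau_{\mathbf C}\subset\mathfrak g^{-1,-1}$, it has a complement in $\mathfrak q$ containing $\bigoplus_{a\le-2}\mathfrak g^{a,b}$. This complement is an ideal. Let $U$ be the corresponding group. Then:

(1) The map $\tau_{\mathbf C}\times U\to\check D$, $(z,g)\mapsto e^zgF$, is an open embedding.

For $N\in\tau$ and $g\in U$, the element $g^{-1}Ng-N$ lies in $\bigoplus_{a\le-2}\mathfrak g^{a,b}$, which meets $F^{-1}\mathfrak g$ in zero. Hence:

(2) $N$ is horizontal at $gF$ if and only if $[N,g]=0$.

Define the strong subspace
$$S=\{(q,g)\in\mathrm{toric}_\tau\times U\mid [N,g]=0\text{ for all }N\in\tau(q)\},$$
with base point $o=(0_\tau,1)$.

**Lemma 4.1.2.** *If $\tau$ is a face of $\sigma\in\Sigma$, the map*
$$\alpha:\sigma_{\mathbf C}\times S\to\tilde E_\sigma,\qquad(a,q,g)\mapsto(\mathbf e(a)q,\,e^{-a}gF)$$
*is a local isomorphism. The spaces $S$ and $\tilde E_\sigma$ are log manifolds, and their sheaves $\mathcal O$ and $M$ are sheaves of functions.*

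*Proof.* Write $L_\sigma=L_\tau\oplus L'$. The map $L'_{\mathbf C}\times\mathrm{toric}_\tau\to\mathrm{toric}_\sigma$, $(b,q)\mapsto\mathbf e(b)q$, is a local isomorphism. Together with (1), this shows that the formula for $\alpha$ is a local isomorphism
$$\sigma_{\mathbf C}\times\mathrm{toric}_\tau\times U\to\mathrm{toric}_\sigma\times\check D.$$
By (2), the inverse image of $\tilde E_\sigma$ is $\sigma_{\mathbf C}\times S$. This gives the first assertion.

A holomorphic family of linear forms on $\sigma_{\mathbf C}$ is a section of $\mathcal O\otimes P(\sigma)^{\rm gp}$, and so gives a log 1-form by $d\log$. This form vanishes in $\omega^1_x$, at a point $x$ over $q$, exactly when the linear form at $x$ vanishes on $\sigma(q)$. For $\tilde E_\sigma$, apply this to the matrix entries of $N:F^k\to V_{\mathbf C}/F^{k-1}$ in local frames. For $S$, apply it to the entries of $[N,g]$. So both are log manifolds.

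Finally, a strong neighborhood of $(q,F)$ contains $(q',F)$ for all $q'$ near $q$. For $q'$ in the torus, it contains an ordinary neighborhood of $(q',F)$. The ambient space is normal, so a holomorphic germ vanishing on these sets is zero. The same argument applies to $S$. $\square$

**4.1.3.** Choose nonzero generators $N_1,\dots,N_m\in L_\tau$ of $\tau$ preserving $H_0$. The next lemma converts the strong topology into tameness.

**Lemma 4.1.4.** *There are open neighborhoods $S_1\supset S_2\supset\cdots$ of $o$ in $S$ with the following property. Let $(\mathbf e(z)0_\rho,g)\in S_n$, and let $b$ be a combination of generators of $\rho$ with sufficiently large coefficients. Then $\operatorname{Im}z+b=N(y)$ for some $y$ with*
$$y_j\ge n,\qquad y_j^n\,|[N_j,g]|<1/n\quad\text{for all }j,\qquad\text{and}\qquad|g-1|<1/n. \tag{$*$}$$

*Proof.* Let $\chi$ run through a finite set of nonzero generators of $P(\tau)$, and put
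$$\varepsilon_j(q)=\max\{|q^\chi|\mid\chi(N_j)>0\}.$$
This vanishes exactly when $N_j\in\tau(q)$. So, on $S$, $[N_j,g]$ vanishes where $\varepsilon_j$ does. On any analytic space mapping into $S$, the Nullstellensatz gives locally $|[N_j,g]|^k\le C\varepsilon_j$ for some $k$ and $C$. Hence the function
$$h_{j,n}=|\log\varepsilon_j|^n\,|[N_j,g]|,$$
extended by zero, is continuous on $S$.

Put $N_*=\sum N_j$. Define $S_n$ by the inequalities
$$|g-1|<1/n,\qquad h_{j,n}<1/n,\qquad|q^\chi|<e^{-2\pi n\chi(N_*)}.$$
For $z$ and $b$ as in the statement, $\chi(\operatorname{Im}z+b-nN_*)>0$ for all $\chi$. This follows from the last inequality if $\chi|_\rho=0$, and from the size of $b$ otherwise. So $\operatorname{Im}z+b=N(y)$ with all $y_j\ge n$.

If $N_j\in\rho$, then $[N_j,g]=0$. Otherwise $\varepsilon_j=|q^\chi|$ for some $\chi$ with $\chi|_\rho=0$ and $\chi(N_j)\ge1$. Then $|\log\varepsilon_j|=2\pi\chi(N(y))\ge y_j$, and $(*)$ follows. $\square$

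A sequence whose $n$-th term satisfies $(*)$ is tame and divergent.

**4.1.5.** *Proof of Theorem 2.2.1 (i).* We claim that $S_n$ maps into $E_\tau$ for large $n$. If not, take $(\mathbf e(z_n)0_{\rho_n},g_n)\in S_n$ mapping outside $E_\tau$. The face $\rho_n$ is admissible and is horizontal at $g_nF$, so it is positivity that fails. Thus $e^{z_n+ib_n}g_nF\notin D$ for some $b_n$ as large as 4.1.4 requires. Since $G_{\mathbf R}$ preserves $D$, we may drop the real part of $z_n$. This contradicts Theorem 3.1.2.

Every point of $E_\sigma$ has the form $\alpha(a,o)$ for a suitable $p$. For large $n$, the set $\alpha(\sigma_{\mathbf C}\times S_n)$ is open in $\tilde E_\sigma$ and is contained in $E_\sigma$. With 4.1.2, this proves (i). $\square$

We call $S_n$ a *slice at $p$* once it maps into $E_\tau$, and write $\varphi:S_n\to X$ for the resulting map.

### §4.2. Study of the action of $\Gamma$

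For a slice $S_n$ at $p$, put
$$\Omega_n=\{(\rho,\exp(\rho_{\mathbf C})e^zgF)\mid(\mathbf e(z)0_\rho,g)\in S_n\}\subset D_\Sigma .$$
This set contains $p$, and its image in $X$ is $\varphi(S_n)$. We use primes for the same objects at a second point $p'=(\tau',Z')$.

**Proposition 4.2.1.** *For large $n$, every $\gamma\in\Gamma$ with $\gamma\Omega'_n\cap\Omega_n\ne\emptyset$ satisfies $\gamma p'=p$. The elements with $\gamma p'=p$ form finitely many cosets of $\Gamma(\tau)^{\rm gp}$.*

*Proof.* Let $\gamma_n\in\Gamma$ satisfy $\gamma_n\Omega'_n\cap\Omega_n\ne\emptyset$. We show that, along a subsequence, $\gamma_np'=p$ and the double coset $\Gamma(\tau)^{\rm gp}\gamma_n\Gamma(\tau')^{\rm gp}$ is constant. Both assertions follow, because this double coset is a single coset when $\gamma_np'=p$.

There are $(\mathbf e(z_n)0_{\rho_n},g_n)\in S_n$ and $(\mathbf e(z'_n)0_{\rho'_n},g'_n)\in S'_n$ with $\rho_n=\mathrm{Ad}(\gamma_n)\rho'_n$ and
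$$e^{z_n}g_nF=\gamma_ne^{z'_n}g'_nF'. \tag{1}$$
Let $b_n$ be a large multiple of an interior point of $\rho_n$. Add $ib_n$ to $z_n$ and $i\,\mathrm{Ad}(\gamma_n)^{-1}b_n$ to $z'_n$. This preserves (1). By 4.1.4, we can now write
$$z_n=x_n+iN(y_n),\qquad z'_n=x'_n+iN'(y'_n),$$
with $x_n,x'_n$ real, and with $(y_n,g_n)$ and $(y'_n,g'_n)$ tame and divergent. Moving $\gamma_n$ in its double coset changes $x_n$ and $x'_n$ by arbitrary lattice vectors. So we may assume $x_n\to x$ and $x'_n\to x'$.

We apply Theorem 3.1.4 to the lattice $\mathrm{End}(H_0)$, with its induced weight filtration and graded polarizations, and to the following data.

- The operators are $v\mapsto N_jv$ and $v\mapsto-vN'_j$. They satisfy (A) by 1.1.2.
- The deep filtration is $\mathrm{Hom}(e^{x'}F',e^xF)$.
- The tame sequence consists of $(y_n,y'_n)$ and the maps $v\mapsto(e^{x_n}g_ne^{-x})\,v\,(e^{x'_n}g'_ne^{-x'})^{-1}$.

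By (1), $\gamma_n$ lies in the 0-th step of the $n$-th filtration. It is integral and lies in $W_0$. Also $\langle\gamma_n,\gamma_n\rangle_0=\langle1,1\rangle_0$, since $\gamma_n$ is an isometry on $\mathrm{gr}^W$.

So, along a subsequence, $\gamma_n=\gamma$ is constant, and there are $\xi_n,\xi'_n$ such that $y_n-\xi_n$ and $y'_n-\xi'_n$ converge and
$$N(\xi_n)=\mathrm{Ad}(\gamma)N'(\xi'_n).$$
All coordinates of $\xi_n$ and $\xi'_n$ tend to infinity. Thus, for large $n$, this element is an interior point of both $\tau$ and $\mathrm{Ad}(\gamma)\tau'$.

Multiply (1) by $e^{-iN(\xi_n)}$ and pass to the limit. We get $e^aF=\gamma e^{a'}F'$ with $a\in\tau_{\mathbf C}$ and $a'\in\tau'_{\mathbf C}$. This filtration generates a nilpotent orbit with both cones. As $\Sigma$ is a weak fan, $\tau=\mathrm{Ad}(\gamma)\tau'$. Hence $\gamma p'=p$. $\square$

**Corollary 4.2.2.** *If $\Gamma$ is neat, the stabilizer of $p$ is $\Gamma(\tau)^{\rm gp}$, and $\varphi:S_n\to X$ is injective for large $n$.*

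*Proof.* Let $\gamma p=p$. By 4.2.1, some power $\gamma^k$ with $k\ge1$ lies in $\Gamma(\tau)^{\rm gp}$. By neatness, $\gamma$ is unipotent. So $\log\gamma=k^{-1}\log\gamma^k\in\tau_{\mathbf R}$, that is, $\gamma\in\Gamma(\tau)^{\rm gp}$.

Let $n$ be large, and let two points of $S_n$ have the same image. By 4.2.1, their lifts to $\Omega_n$ differ by an element of $\Gamma(\tau)^{\rm gp}$. So they can be written as $(\mathbf e(z)0_\rho,g)$ and $(\mathbf e(z')0_\rho,g')$ with $e^zgF=e^{z'}g'F$. They coincide by 4.1.1 (1). $\square$

### §4.3. Study of $\Gamma\backslash D_\Sigma$

**Lemma 4.3.1.** *Let $x\in E_\sigma$ and a point $x'$ of a slice $S'_n$ have the same image in $X$. Near $x$, there is a morphism $h$ to $S'_n$ with $h(x)=x'$, $\varphi' h=\pi_\sigma$ and $h^*H_{\tau'}\simeq H_\sigma$.*

*Proof.* Write $x=\alpha(a,o)$, using the space $S$ at a suitable point $p$. As a point of $E_{\tau'}$, $x'$ lies over $\gamma p$ for some $\gamma\in\Gamma$. So $x'=\alpha(a',\gamma o)$, where we use the transported space $\gamma S$ at $\gamma p$. Let $h$ be the composite of germs
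$$(E_\sigma,x)\longrightarrow(S,o)\xrightarrow{\ \gamma\ }(\gamma S,\gamma o)\xrightarrow{\alpha(a',\cdot)}(E_{\tau'},x')\longrightarrow(S'_n,x').$$
The outer arrows are the projections given by 4.1.2. Every arrow is made of elementary operations, which gives the last two properties. $\square$

**4.3.2.** *Proof of Theorem 2.2.1 (v).* By 4.3.1, the image under $\varphi$ of an open set has an open inverse image in every $E_\sigma$. So $\varphi$ is an open map. If $p$ and $p'$ are not $\Gamma$-equivalent, the open sets $\varphi(S_n)$ and $\varphi'(S'_n)$ are disjoint for large $n$, by 4.2.1. $\square$

**4.3.3.** *Proof of (ii) and (iv).* Let $\Gamma$ be neat and $n$ large. Then $\varphi:S_n\to X$ is continuous, open and injective. Sections of $\mathcal O_X$ and $M_X$ pull back to sections on $S_n$, by definition. Conversely, let $f$ be a section of $\mathcal O$ or $M$ on an open set of $S_n$. The pull-back of $f\varphi^{-1}$ to $E_\sigma$ is locally $fh$, with $h$ as in 4.3.1. So $f\varphi^{-1}$ is a section on $X$.

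Thus $\varphi$ is an open immersion, which proves (ii). We call such a slice a *chart*.

The group $\Gamma(\sigma)^{\rm gp}$ is neat and is strongly compatible with the set of faces of $\sigma$. At a point of $D_\sigma$, this pair has the same slices as $(\Sigma,\Gamma)$. Small slices are charts of both quotients, which proves (iv). $\square$

**4.3.4.** *Proof of (iii).* We may take $\Gamma=\Gamma(\sigma)^{\rm gp}$ and $D_\Sigma=D_\sigma$. We first check that $\sigma_{\mathbf C}$ acts freely. Suppose that $a$ fixes $(0_\tau,F)$, with $F$ deep for $\tau$. Then $a\in\lambda+\tau_{\mathbf C}$ for some $\lambda\in L_\sigma$, and $e^aF=F$. So $e^\lambda$ fixes the nilpotent orbit generated by $(\tau,F)$. By 4.2.2, $\lambda\in L_\tau$. Hence $a\in\tau_{\mathbf C}$, and $a=0$ by 4.1.1 (1).

The fibers of $\pi_\sigma$ are the $\sigma_{\mathbf C}$-orbits. So, for a chart $S_n$, the equivariant local isomorphism $\alpha:\sigma_{\mathbf C}\times S_n\to\pi_\sigma^{-1}(\varphi(S_n))$ is bijective. $\square$

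**4.3.5.** *Proof of (vi).* The space $E_\sigma^{\log}$ consists of the pairs $((q,F),u)$, where $(q,F)\in E_\sigma$, $u\in\sigma_{\mathbf R}/L_\sigma$ and $q=\mathbf e(u)|q|$. The subspace $u=0$ is $E^\sharp_\sigma$. The action of $\sigma_{\mathbf R}$ translates $u$, so it gives a surjective local homeomorphism $\sigma_{\mathbf R}\times E_\sigma^\sharp\to E_\sigma^{\log}$.

The map $\pi_\sigma^{\log}$ is $\sigma_{\mathbf C}$-invariant, and it is locally a projection by (iii) and (iv). Hence its restrictions $E_\sigma^\sharp\to X^{\log}$ are continuous and open. They are compatible with $i\sigma_{\mathbf R}$, with faces and with $\Gamma$. So they induce a continuous open map $\Gamma\backslash D_\Sigma^\sharp\to X^{\log}$ over $X$.

Consider the fibers over the class of $p=(\tau,\exp(\tau_{\mathbf C})F)$. By 4.2.2 and 4.1.1 (1), the source fiber is parametrized by $a\in\tau_{\mathbf R}/L_\tau$, through the $i$-orbit of $e^aF$. This $i$-orbit is sent to the point $(o,a)$ of $S_n^{\log}$. So the map is bijective on fibers, and hence is a homeomorphism. $\square$

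### §4.4. Proof of Theorem 2.2.2

**4.4.1.** *The universal object.* An automorphism of an object of type $\Phi$ acts on a stalk by an element of $\Gamma$ fixing all specializations. Some specialization lies in $D$, so this element is 1, by 4.2.2 with $\tau=\{0\}$. Hence $\mathrm{LMH}_\Phi$ is a sheaf.

By 4.3.1, the objects $H_\tau$ on the charts glue to an object $H_X$ on $X$, with $\pi_\sigma^*H_X\simeq H_\sigma$. It remains to show that the map of sheaves
$$\mathrm{Mor}(-,X)\to\mathrm{LMH}_\Phi,\qquad f\mapsto f^*H_X,$$
is injective and locally surjective.

**4.4.2.** *Injectivity.* Let $f,f':T\to X$ give isomorphic objects, and let $s\in T$. Using charts at $f(s)$ and $f'(s)$, lift them near $s$ to
$$(q,F):T\to E_\sigma,\qquad(q',F'):T\to E_{\sigma'},$$
with $q(s)=0_\sigma$ and $q'(s)=0_{\sigma'}$. After transporting the second lift by an element of $\Gamma$, the monodromies agree and $e^zF=e^{z'}F'$, in the notation of 2.1.5.

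The image of an interior point of $C(s)$ is interior to both $\sigma$ and $\sigma'$. A specialization generates a nilpotent orbit with both. So $\sigma=\sigma'$.

Equality of the monodromies now says that $q$ and $q'$ induce the same map $P(\sigma)\to(M_T/\mathcal O_T^\times)_s$. Hence $a=z'-z$ lies in $\sigma_{\mathbf C}\otimes\mathcal O_{T,s}$, and $(q',F')=a\cdot(q,F)$. Thus $f=f'$ near $s$.

**4.4.3.** *Local surjectivity.* Let $H\in\mathrm{LMH}_\Phi(T)$ and $s_0\in T$. Take a cone $\sigma\in\Sigma$ as in the definition of type $\Phi$ at $s_0$. The monodromy gives a map $P(\sigma)\to(M_T/\mathcal O_T^\times)_{s_0}$, which we lift to $M_{T,s_0}$. By 2.1.5, after shrinking $T$, the object $H$ is the pull-back of $H_\sigma$ by a morphism
$$f=(q,F):T\to\mathrm{toric}_\sigma\times\check D .$$

Put $O=f^{-1}(\tilde E_\sigma)$. It contains $s_0$. For $s\in O$, apply Corollary 3.1.3 to the face $\sigma(q(s))$, a specialization at $s$, and the image of a rational interior point of $C(s)$. This gives $f(O)\subset E_\sigma$.

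We prove in 4.4.4 that $O$ is open. Then $H|_O=(\pi_\sigma f)^*H_X$, which completes the proof of the theorem.

**4.4.4.** *The set $O$ is open.* By the definition of the strong topology, we may assume that $T$ is an fs log analytic space. Then $T\smallsetminus O$ is analytically constructible. If $O$ is not open, curve selection gives a holomorphic disc $\Delta\to T$ which sends $0$ into $O$ and $\Delta^*$ outside $O$. Pull everything back to $\Delta$.

Put $C=C(0)$, and choose a chart of the log structure by the monoid $(M_\Delta/\mathcal O^\times_\Delta)_0$. After shrinking $\Delta$, the resulting map to a toric variety sends $\Delta^*$ into the torus orbit of one face $C'$ of $C$. It sends $0$ to the closed orbit. So it has the form
$$u=e^{2\pi iw}\longmapsto\mathbf e(wk+b(u))\,0_{C'},$$
with $b$ holomorphic on $\Delta$ and $k$ an integral interior point of $C$. Put $N_0=\nu(k)$. By 2.1.5, there is a holomorphic map $a:\Delta\to\sigma_{\mathbf C}$ such that
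$$F(w,u)=e^{wN_0+a(u)}F(u)$$
is a specialization at $u$, both when $u=e^{2\pi iw}$ and when $u=0$.

Put $\tau=\sigma(q(0))$, and put $\rho=\sigma(q(u))$ for $u\ne0$. Then $\rho$ is a face of $\tau$, and $N_0$ is interior to $\tau$. Let $N$ be the image of a rational interior point of $C'$. It is interior to $\rho$.

Since $H$ is of type $\Phi$, for each $w$ some cone of $\Sigma$ contains $N$ and generates a nilpotent orbit with $F(w,e^{2\pi iw})$. Let $\rho_w$ be its face having $N$ in its interior. The set $\Sigma$ is countable, so one cone $\rho'$ equals $\rho_w$ for uncountably many $w$. By the identity theorem, $\rho'$ is horizontal at $F(w,e^{2\pi iw})$ for all $w$ in the half-plane.

For fixed $u\ne0$, the horizontality of $\rho'$ at $F(w,u)$ is a polynomial condition on $w$, and it holds for infinitely many $w$. So it holds for all $w\in\mathbf C$. By continuity, it also holds for $u=0$.

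Since $f(0)\in E_\sigma$, the filtration $F(iy,0)$ is deep for $\tau$ when $y$ is large. So it generates a nilpotent orbit with $\rho$. By Corollary 3.1.3, applied to $N$, it also generates one with $\rho'$. As $\Sigma$ is a weak fan, $\rho=\rho'$. Hence $\rho$ is horizontal at $F(u)$ for $u\neq0$. This says that $\Delta^*$ maps into $O$, a contradiction. $\square$

## §5. Example and complement

**5.1.** Let $H(z)$ be the first cohomology of the elliptic curve $\mathbf C/(\mathbf Z+\mathbf Zz)$. Consider the two-variable nilpotent orbit $\mathrm{Hom}(H(z_2),H(z_1))$. The identity $v$ of the lattice is a Hodge class exactly when $z_1=z_2$. It is killed by $N_1+N_2$, but not by $N_1$ or $N_2$. So Theorem 3.1.4 cannot assert that $v$ is invariant under all the monodromy. In this example, Step 5 of 3.3.3 moves back along the diagonal.

**5.2.** The relative statements of [KNU13] (3.2.8 and 3.3.3), in which the graded quotients are prescribed, are deduced in §5.6 there from the absolute theorem for an enlarged $\Lambda$. We do not repeat that deduction. It makes no further use of SL(2)-orbits, so it can be applied to Theorems 2.2.1 and 2.2.2 as proved here.
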